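\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\allowdisplaybreaks

\begin{document}

\title{Testing functional inequalities without an infinitesimal uniformity factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditional moment inequalities and stochastic dominance relations are commonly tested by bootstrapping a supremum over an estimated set of binding constraints. At many points of the null hypothesis both the statistic and the critical value tend to zero, and weak convergence does not say which is larger. Existing guarantees of uniform validity for these tests exclude such points or add a fixed constant to the critical value, the infinitesimal uniformity factor of Andrews and Shi. This paper determines when the factor is needed and how large it must be. If $q>2$ moments are bounded, the Kolmogorov--Smirnov test of conditional moment inequalities is uniformly valid at all levels below $1/2$ if and only if the factor is of larger order than $n^{1/q-1/2}$. With continuously distributed covariates it can be dropped if $q>4$, while for $q<4$ dropping it gives asymptotic size one. It can also be dropped when testing first-order dominance between continuous distributions.

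The proofs rest on a Gaussian and bootstrap approximation of boundary crossing probabilities at the scale $n^{1/q-1/2}$, which has no logarithmic loss and requires no lower bound on variances. They also use the fact that an enlarged estimate of the extremal set creates a uniformity factor of its own.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%

This paper studies the size of bootstrap tests for infinitely many inequalities. Given an independent sample from a distribution $P$ and a class $\cF$ of functions, and writing $Pf=\int f\,dP$, the hypotheses are
\begin{equation}\label{hyp}
H_0\colon \sup_{f\in\cF}Pf\le 0\qquad\mbox{and}\qquad H_1\colon \sup_{f\in\cF}Pf>0 .
\end{equation}
The main examples are conditional moment inequalities and stochastic dominance. The standard tests discard the inequalities that appear slack and resample the others. This is known as generalized moment selection (Andrews and Soares \cite{AndrewsSoares}, Andrews and Shi \cite{AndrewsShi}) or as the contact set approach (Linton et al.\ \cite{LSW}).

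In both examples $\cF$ contains functions of arbitrarily small variance. The limit of the test statistic can then be the point mass at zero, and this happens in cases as ordinary as strict dominance. The bootstrap quantile vanishes too, so the limit theory says nothing about the rejection probability. Andrews and Shi \cite{AndrewsShi} obtain uniform validity by adding a fixed $\eta>0$ to the level of the quantile and to the quantile itself, and call $\eta$ an infinitesimal uniformity factor. Donald and Hsu \cite{DonaldHsu} and Lee et al.\ \cite{LeeSongWhang} bound the critical value from below. Linton et al.\ \cite{LSW} impose a regularity condition on the limit, and the general theory of Fang and Santos \cite{FangSantos} requires its distribution function to be continuous at the relevant quantile. Armstrong \cite{Armstrong} finds a non-degenerate limit at a faster rate under smoothness conditions and uses it to calibrate a different test. Other statistics, studentized so as to avoid the degeneracy, are studied in \cite{ArmstrongChan,CCK19,Chetverikov}. For the original tests it appears to have remained open whether the factor is only a device of proof, and how small it may be if it is not.

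These questions are answered here for statistics of supremum type. The starting point is the approach of Dette et al.\ \cite{DKA} to relevant hypotheses for functional data, which builds on Raghavachari \cite{Ragha}. There, the supremum of a non-centered process is reduced to the extremal set of its mean, and the bootstrap is run over an estimate of this set that is enlarged by a slowly diverging multiple of $n^{-1/2}$. In \cite{DKA} the enlargement disappears in the limit. In the present paper it is kept at finite $n$, and it turns out to protect the test. The enlarged set typically contains functions with standard deviation at least of order $n^{-1/4}$, and these keep the critical value away from zero. What has to be decided is whether this exceeds the error of the bootstrap.

Section \ref{sec:approx} shows that, with $q>2$ moments, the error is of the order
\begin{equation}\label{un}
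u_n=n^{1/q-1/2}.
\end{equation}
For conditional moment inequalities this has three consequences. The correction of the level is never needed. The additive correction must in general be of larger order than $u_n$, and nothing more is required. With continuous covariates no correction is needed if $q>4$, that is, if $u_n$ is polynomially smaller than $n^{-1/4}$, and the uncorrected test fails completely if $q<4$. Removing the factor also affects power: the uncorrected test detects certain violations of size $o(n^{-1/2})$, against which the test with a fixed factor has limiting power zero.

The paper is organized as follows. Section \ref{sec:approx} contains the approximation results and Section \ref{sec:test} the general test. Conditional moment inequalities and stochastic dominance are treated in Sections \ref{sec:cmi} and \ref{sec:sd}. All proofs are collected in Section \ref{sec:proofs}.

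%%%%%%%%%%%%%%%%%%%%%%%%
\section{Empirical processes below a boundary}
\label{sec:approx}
%%%%%%%%%%%%%%%%%%%%%%%%

Let $Z_1,\dots,Z_n$ be independent with distribution $P$, let $P_n$ be their empirical measure and put $\G_nf=\sqrt n(P_nf-Pf)$. For a distribution $Q$, denote by $\G_Q$ the centered Gaussian process with covariance $Q(fg)-Qf\,Qg$ and by $\|\cdot\|_{Q,r}$ the norm of $L^r(Q)$. The supremum of the absolute value of a process over a set $\cE$ is written as $\|\cdot\|_\cE$, and the index is dropped if $\cE=\cF$.

The bootstrap process $\G_n^*$ may be either the multiplier process
\[
\G_n^*f=\frac1{\sqrt n}\sum_{i=1}^n\xi_i\big(f(Z_i)-P_nf\big),
\]
with independent standard normal $\xi_i$, or the empirical process of $n$ draws from $P_n$. In the first case its conditional law is that of $\G_{P_n}$. Probabilities given the data are denoted by $\mP^*$.

\begin{assumption}\label{as:class}
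The class $\cF$ is countable and has a measurable envelope $F$ with the following properties.
\begin{enumerate}
\item[(A1)] There are $A\ge e$ and $v\ge1$ such that, for all $t\in(0,1]$ and all distributions $Q$ with $0<\|F\|_{Q,2}<\infty$, the class is covered by at most $(A/t)^v$ balls of $L^2(Q)$ with radius $t\|F\|_{Q,2}$ and centers in $\cF$.
\item[(A2)] There are $q>2$ and $b\ge1$ such that $\|F\|_{P,q}\le b$.
\end{enumerate}
\end{assumption}

Condition (A1) holds for VC-subgraph classes; see Theorem 2.6.7 in van der Vaart and Wellner \cite{vdVW}. Countability only serves to avoid questions of measurability. Both $\cF$ and $P$ may depend on $n$, as long as $A,v,q,b$ do not.

For two real-valued processes $U$ and $V$ with the same index set, write $U\approx_{\delta,\eps}V$ if
\[
\mP(U\le h)\le\mP(V\le h+\delta)+\eps\qquad\mbox{and}\qquad \mP(V\le h)\le\mP(U\le h+\delta)+\eps
\]
for every function $h$ with values in $[-\infty,\infty]$. Here $U\le h$ means that $U(f)\le h(f)$ for all $f$. The relation is a version of the L\'evy distance in which the horizontal and vertical errors are recorded separately.

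\begin{theorem}\label{thm:approx}
Let Assumption \ref{as:class} hold. There is a constant $K$, depending only on $A,v,q$, such that for all $n\ge2$ and $\eps\in(0,1)$ the following statements hold with $\delta=Kb\,\eps^{-5}u_n$.
\begin{itemize}
\item[(a)] $\G_n\approx_{\delta,\eps}\G_P$.
\item[(b)] On an event of probability at least $1-\eps$, the conditional law of $\G_n^*$ satisfies $\G_n^*\approx_{\delta,\eps}\G_P$.
\end{itemize}
\end{theorem}

The order $u_n$ is familiar from the strong approximation of real-valued partial sums by Koml\'os et al.\ \cite{KMT}. The closest results for classes of functions are the couplings of suprema by Chernozhukov et al.\ \cite{CCK14,CCK16}. They provide a stronger mode of approximation, but their errors contain powers of $\log n$ and terms that grow with the largest variance. They would lead to versions of the level guarantees below with additional logarithmic factors. The exact condition in Theorem \ref{thm:cmi} requires that these factors be removed.

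The second result converts a horizontal error into a probability. For related bounds that do not involve the smallest variance, see Deng and Zhang \cite{DengZhang}. Throughout, $x_+=\max\{x,0\}$, and a supremum of nonnegative numbers over the empty set is zero.

\begin{theorem}\label{thm:anti}
Let Assumption \ref{as:class} hold, let $\cE\subset\cF$ and $s\colon\cE\to[1/b,b]$, and put $M=\sup_{f\in\cE}\{\G_Pf/s(f)\}_+$. Then, for $n\ge3$, $x>0$ and $a\ge u_n$,
\[
\mP(x-a<M\le x)\le K\Big(\frac{a\log n}{x}+\sqrt{\frac{\log n}{n}}\Big),
\]
where $K$ depends only on $A,v,b$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The general testing problem}
\label{sec:test}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Bootstrap}

The hypotheses \eqref{hyp} are tested with the statistic
\[
T_n=\sup_{f\in\cF}\Big\{\frac{\sqrt n\,P_nf}{\hat s_n(f)}\Big\}_+ ,
\]
where $\hat s_n$ is a possibly data-dependent scale. The unweighted statistic corresponds to $\hat s_n\equiv1$. A relevant hypothesis $\sup_fPf\le\Delta$ is covered by replacing $f$ with $f-\Delta$.

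\begin{assumption}\label{as:scale}
There are non-random functions $s_P\colon\cF\to[1/b,b]$ such that $\|\hat s_n-s_P\|=O_\mP(u_n)$, uniformly in the distributions $P$ under consideration.
\end{assumption}

Let $\kappa_n\to\infty$ and $B_n\to\infty$. The set of binding inequalities is estimated by
\[
\hat\cE_n=\big\{f\in\cF\colon \sqrt n\,P_nf\ge-\kappa_n\hat s_n(f)\big\}.
\]
Let $\varphi_n$ be a function of the data with $\varphi_n(f)=0$ on $\hat\cE_n$ and $B_n\le\varphi_n(f)\le\infty$ elsewhere, and define
\[
T_n^*=\sup_{f\in\cF}\Big\{\frac{\G_n^*f}{\hat s_n(f)}-\varphi_n(f)\Big\}_+ .
\]
The value $\infty$ gives the contact set bootstrap, and the value $B_n$ the selection rule of \cite{AndrewsShi}. Let $\alpha\in(0,1/2)$ and let $\hat c_n$ be the conditional $(1-\alpha)$-quantile of $T_n^*$. The null hypothesis is rejected whenever
\begin{equation}\label{test}
T_n>\hat c_n+\eta_n ,
\end{equation}
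where $\eta_n\ge0$ is non-random. The level of the quantile is not corrected.

\subsection{Asymptotic inference}

\subsubsection{Size}

For sets $\cP_n$ of null distributions, the asymptotic size of the test is
\[
\limsup_{n\to\infty}\ \sup_{P\in\cP_n}\mP(T_n>\hat c_n+\eta_n).
\]
It is governed by the enlarged extremal set and the largest standard deviation on it, namely
\[
\cE_n(P)=\big\{f\in\cF\colon\sqrt n\,Pf\ge-\tfrac12\kappa_ns_P(f)\big\},\qquad
\sigma_n(P)=\sup_{f\in\cE_n(P)}\sqrt{\Var_Pf}.
\]

\begin{theorem}\label{thm:size}
Let Assumptions \ref{as:class} and \ref{as:scale} hold with common constants for all $P\in\cP_n$. If
\begin{equation}\label{cond}
\inf_{P\in\cP_n}\frac1{u_n}\Big(\eta_n+\frac{\sigma_n(P)}{\log n}\Big)\longrightarrow\infty,
\end{equation}
then the asymptotic size of the test \eqref{test} is at most $\alpha$.
\end{theorem}

No limit distribution is assumed to exist. Either term in \eqref{cond} can secure the level. The first is supplied by the user and the second by the enlargement of the extremal set.

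\begin{rem}\label{rem:max}
{\rm The correction is sometimes made in the form $\max\{\hat c_n,\eta_n\}$, as in \cite{DonaldHsu}, or on the scale of $T_n^2$, as in \cite{AndrewsShi}, which amounts to $(\hat c_n^2+\eta_n^2)^{1/2}$. The proof shows that both versions have asymptotic size at most $\alpha$ if $\eta_n/(u_n\log n)\to\infty$. These critical values do not exceed $\hat c_n+\eta_n$, so the lower bounds of Section \ref{sec:cmi} apply to them as well.}
\end{rem}

\subsubsection{Power}

Let now $P$ be arbitrary and possibly dependent on $n$. Let $\bar\cE_n$ be defined as $\cE_n(P)$ with $2\kappa_n$ in place of $\kappa_n/2$, and put
\[
d_n=\sup_{f\in\cF}\Big\{\frac{\sqrt n\,Pf}{s_P(f)}\Big\}_+,\qquad
r_n=u_n+\sup_{f\in\bar\cE_n}\sqrt{\Var_P(f)\log n}.
\]

\begin{theorem}\label{thm:power}
Let Assumptions \ref{as:class} and \ref{as:scale} hold.
\begin{itemize}
\item[(a)] If $d_n/(r_n+\eta_n)\to\infty$, the rejection probability of the test \eqref{test} tends to one.
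\item[(b)] If $\eta_n\equiv\eta>0$ and $d_n+r_n\to0$, it tends to zero.
\end{itemize}
\end{theorem}

An example to which both parts apply is given in Section \ref{sec:sd}.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conditional moment inequalities}
\label{sec:cmi}
%%%%%%%%%%%%%%%%%%%%%%%%

Let $Z=(Y,X)$, where $X$ takes values in $[0,1]^d$ and $Y$ is a real moment function evaluated at the parameter under test. The null hypothesis is $\mE[Y|X]\le0$ almost surely. Following Andrews and Shi \cite{AndrewsShi}, take
\[
\cF=\{Y\one_C(X)\colon C\in\cC\},\qquad \hat s_n^2(f)=\Var_{P_n}f+\omega\,\Var_{P_n}Y ,
\]
where $\omega>0$ is fixed and $\cC$ is a countable VC class of sets. It is assumed that some $C_0\in\cC$ has Lebesgue measure in $(0,1/2]$. Examples are the rectangles with rational corners, and the cubes of the grids with mesh $1/(2r)$, $r\ge r_0$, used in \cite{AndrewsShi}. Up to a change of sign, $T_n^2$ is their Kolmogorov--Smirnov statistic.

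In this section $\kappa_n=O(n^\gamma)$ for every $\gamma>0$, which includes the customary logarithmic choices. For fixed $b\ge2$, let $\cP_q$ be the set of null distributions with
\[
0<\Var\,Y<\infty\qquad\mbox{and}\qquad\mE|Y|^q\le b^q(\Var\,Y)^{q/2}.
\]
This is a moment condition of the type imposed in \cite{AndrewsShi}, and it leaves the law of $X$ unrestricted. The first result identifies the smallest admissible factor.

\begin{theorem}\label{thm:cmi}
Let $q>2$ and $L=\liminf_{n\to\infty}\eta_n/u_n$.
\begin{itemize}
\item[(a)] If $L=\infty$, the asymptotic size of the test \eqref{test} over $\cP_q$ is at most $\alpha$.
\item[(b)] If $L<\infty$, it is at least $\exp\{-(L\sqrt\omega)^{q/(q-1)}\}$, whatever the value of $\alpha$.
\end{itemize}
In particular, the test is uniformly valid for all $\alpha\in(0,1/2)$ if and only if $\eta_n/u_n\to\infty$, and its asymptotic size is one if $\eta_n=o(u_n)$.
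\end{theorem}

Part (b) is proved with a discrete covariate. To describe continuous covariates, let $\cP_q(D)$ consist of those $P\in\cP_q$ with the following property: for every $m\in\mathbb N$, the cube $[0,1]^d$ can be partitioned, up to a null set of $X$, into at most $Dm$ sets $C\in\cC$ with $P(X\in C)\le1/m$. For rectangles this holds with $D=2$ as soon as one coordinate of $X$ has a continuous distribution function. For the grid cubes it holds with $D=(2r_0)^d+2^dD_0$ if $X$ has a density bounded by $D_0$.

\begin{theorem}\label{thm:four}
Let $\eta_n=0$.
\begin{itemize}
\item[(a)] If $q>4$, or if $q=4$ and $\kappa_n/\log^2n\to\infty$, the asymptotic size of the test \eqref{test} over $\cP_q(D)$ is at most $\alpha$.
\item[(b)] If $2<q<4$, the asymptotic size is one, even over those $P\in\cP_q$ for which $X$ is uniformly distributed.
\end{itemize}
\end{theorem}

\begin{rem}
{\rm
\begin{itemize}
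\item[(a)] The positive results extend, with the same proofs, to finitely many conditional inequalities, by taking the union of the corresponding classes. Since they are uniform in $P$, they give uniform coverage of the confidence sets obtained by inverting the test.
\item[(b)] The lower bounds use a rare observation that is missing from the sample, as in Bahadur and Savage \cite{BahadurSavage}. They show that a very small fixed factor offers little protection. For $q=3$, the scale $u_n$ reaches $10^{-3}$ only at $n=10^{18}$.
\item[(c)] The statements that the size is one also hold for a Cram\'er--von Mises statistic whose weights sum to one and charge $C_0$. Indeed, its square root dominates a multiple of the term belonging to $C_0$, and the square root of its bootstrap version is at most $T_n^*$. No positive result is claimed for such statistics. The case $q=4$ with more slowly growing $\kappa_n$ is also left open.
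\end{itemize}}
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stochastic dominance}
\label{sec:sd}
%%%%%%%%%%%%%%%%%%%%%%%%

Let $Z=(X,Y)$ be a pair of real, possibly dependent, random variables with distribution functions $F_X$ and $F_Y$. The hypothesis $F_X\le F_Y$ is of the form \eqref{hyp} with
\[
f_t=\one\{X\le t\}-\one\{Y\le t\},\qquad t\in\mathbb Q .
\]
With $\hat s_n\equiv1$, the statistic $T_n$ is the one-sided Kolmogorov--Smirnov statistic. Assumption \ref{as:class} holds for every $q$. By Theorem \ref{thm:size}, the factor $\eta_n=n^{\gamma-1/2}$ with any $\gamma>0$ therefore gives uniform validity over the entire null hypothesis. For continuous distributions no factor is needed.

\begin{theorem}\label{thm:sd}
Let $\eta_n=0$ and $\gamma\in(0,1/2)$. Let $\cP_n$ be the set of all null distributions with continuous marginals and $\sup_tP(f_t\ne0)\ge n^{\gamma-1}$. Then the asymptotic size of the test \eqref{test} is at most $\alpha$. In particular, this holds over the set of all null distributions under which $X$ and $Y$ are independent with continuous distribution functions.
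\end{theorem}

Nothing is assumed about supports, densities or the contact set. Every fixed null distribution with continuous marginals is covered, since it either belongs to $\cP_n$ for large $n$ or satisfies $X=Y$ almost surely, in which case $T_n=0$.

\begin{rem}
{\rm
\begin{itemize}
\item[(a)] Continuity cannot be omitted. Let $X$ and $Y$ be independent, each equal to $0$ with probability $(\log2)/n$ and to $1$ otherwise. With probability tending to $1/4$, no $Y_i$ and exactly $k$ of the $X_i$ vanish, for some $k\ge1$. Then $T_n=k/\sqrt n$, while the multiplier bootstrap gives $\hat c_n\le\Phi^{-1}(1-\alpha)\sqrt{k/n}$, with $\Phi$ the standard normal distribution function. For $\alpha=0.2$ the asymptotic size is thus at least $1/4$.
\item[(b)] To see the effect on power, let $\kappa_n=\log n$ and $p=n^{-\beta}$ with $1/2<\beta<3/4$. Let $Y$ be uniform on $[0,1]$ and let $X$ be independent of $Y$, with $F_X(t)=p(1+t)$ on $[-1,0]$ and $F_X(t)=p+(1-p)t^2$ on $[0,1]$. Then $d_n=n^{1/2-\beta}$. For $t\in[0,1]$ one has $Pf_t\le p-t(1-t)$ and $\Var_Pf_t\le p+3t(1-t)$, while $\Var_Pf_t\le p$ for all other $t$. Taking $q=4$ gives $r_n=O(n^{-1/4}\log n)$. By Theorem \ref{thm:power}, the power tends to one if $\eta_n=0$ and to zero for every fixed $\eta>0$.
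\end{itemize}}
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Approximation for bounded functions}
\label{sec:prelim}

The letter $C$ denotes absolute constants, and $K$ denotes constants that depend only on the fixed parameters of the statement being proved. Both may change from line to line.

Three known results are used. First, under (A1),
\begin{equation}\label{global}
\mE\|\G_n\|+\mE\|\G_P\|\le K\|F\|_{P,2}
\end{equation}
by Theorem 2.14.1 and Corollary 2.2.8 in \cite{vdVW}. Second, if $\sigma>0$, $\sup_fPf^2\le\sigma^2$ and $\Lambda=\log(e+\|F\|_{P,2}/\sigma)$, then
\begin{equation}\label{local}
\mE\|\G_n\|\le K\Big\{\sigma\sqrt\Lambda+\frac{\Lambda}{\sqrt n}\Big(\mE\max_{i\le n}F(Z_i)^2\Big)^{1/2}\Big\},\qquad
\mE\|\G_P\|\le K\sigma\sqrt\Lambda .
\end{equation}
The first bound is Corollary 5.1 in \cite{CCK14}, applied with $\min\{\sigma,\|F\|_{P,2}\}$. The second is Dudley's entropy bound, for which $\sup_f\Var_Pf\le\sigma^2$ suffices. The entropy condition needed here is inherited, with other constants and the natural envelopes, by subclasses, differences, squares, bounded scalar multiples and products with a fixed function. Third, Nazarov's inequality \cite{CCKNaz} states that a centered Gaussian vector $G$ in $\mR^N$ whose variances are all at least $\sigma^2>0$ satisfies
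\begin{equation}\label{naz}
\mP(G\le x+a)-\mP(G\le x)\le\frac a\sigma\big(\sqrt{2\log N}+2\big),\qquad x\in\mR^N,\ a>0 .
\end{equation}

The relation $\approx$ has the following elementary properties.
\begin{itemize}
\item[(R1)] If $U\approx_{\delta,\eps}V$ and $V\approx_{\delta',\eps'}W$, then $U\approx_{\delta+\delta',\eps+\eps'}W$.
\item[(R2)] If $\mP(\|U-V\|>\delta)\le\eps$ under some coupling, then $U\approx_{\delta,\eps}V$.
\item[(R3)] If $U_j\approx_{\delta_j,\eps_j}V_j$, and each of the finite families $(U_j)$ and $(V_j)$ is independent, then $\sum U_j\approx_{\sum\delta_j,\sum\eps_j}\sum V_j$. To see this, replace one summand at a time and absorb the others into $h$.
\item[(R4)] If $U\approx_{\delta,\eps}V$ and $\pi$ is a map into their index set, then $U\circ\pi\approx_{\delta,\eps}V\circ\pi$. To see this, take the infimum of $h$ over each fiber of $\pi$.
\end{itemize}

The first lemma uses Lindeberg's method with a smoothed maximum, as in \cite{Chatterjee,CCK17}. A proof is given because the bound must be free of $\log n$ and must allow for vanishing variances.

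\begin{lemma}\label{lem:finite}
Let $Y_1,\dots,Y_n$ be independent, identically distributed, centered vectors in $\mR^N$ with coordinates bounded by $2\tau$, and let $S=n^{-1/2}\sum_iY_i$. Let $G$ be centered Gaussian with the covariance matrix of $Y_1$. Given the $Y_i$, let $\hat G$ be centered Gaussian with their empirical covariance matrix. For $\ell\ge\log(eN)$ and $\eps\in(0,1)$ put $\rho=\tau/\sqrt n$ and $\theta=\rho\,\ell^6\eps^{-4}$. Then $S\approx_{2\theta,C\eps}G$, and $\hat G\approx_{2\theta,C\eps}G$ on an event of probability at least $1-C\eps$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:finite}]
Let $\sigma_k^2=\Var\,G_k$. A tilde indicates that the $k$th coordinate of a vector has been divided by $\max\{\sigma_k,\theta\}$. Only finite boundaries $x\in\mR^N$ need to be considered. Put $a=\eps/\sqrt\ell$ and $\beta=\ell/a$, and fix a smooth $g\colon\mR\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Define
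\[
H(y)=\frac1\beta\log\sum_{k=1}^Ne^{\beta(y_k-x_k)},\qquad m_x(y)=g\big(H(y)/a\big).
\]
Since $0\le H(y)-\max_k(y_k-x_k)\le a$, one has $\one\{y\le x\}\le m_x(y)\le\one\{y\le x+2a\}$.

\smallskip\noindent
{\it Step 1:} Suppose that a random vector $U$ satisfies
\begin{equation}\label{smooth}
|\mE m_x(\tilde U)-\mE m_x(\tilde G)|\le C\eps\qquad\mbox{for all }x .
\end{equation}
Then $\tilde U\approx_{2a,C\eps}\tilde G$. Let $I=\{k\colon\sigma_k>\theta\}$. The coordinates of $\tilde G$ in $I$ have unit variance, and \eqref{naz} applied to them gives
\[
\mP(\tilde G\le y+2a\one_I)\le\mP(\tilde G\le y)+C\eps\qquad\mbox{for all }y .
\]
Using this with $y=x+2a\one_{I^c}$ and with $y=x-2a\one_I$ yields
\begin{align*}
\mP(\tilde U\le x)&\le\mP(\tilde G\le x+2a\one_{I^c})+C\eps,\\
\mP(\tilde G\le x)&\le\mP(\tilde U\le x+2a\one_{I^c})+C\eps .
\end{align*}
In the original coordinates the remaining shift is at most $2a\theta\le2\theta$. Hence \eqref{smooth} implies $U\approx_{2\theta,C\eps}G$.

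\smallskip\noindent
{\it Step 2:} The numbers $p_k(y)=\partial_kH(y)$ form a probability vector. The first three derivatives of $t\mapsto H(y+tz)$ are the mean, $\beta$ times the variance and $\beta^2$ times the third central moment of $(z_k)$ under $p(y+tz)$. As $1/a\le\beta$, it follows that
\begin{equation}\label{deriv}
\Big|\frac{d^3}{dt^3}m_x(y+tz)\Big|\le C\beta^3\sum_kp_k(y+tz)|z_k|^3,\qquad\sum_{k,l}|\partial_k\partial_lm_x|\le C\beta^2 .
\end{equation}
Replace the summands $z_i=\tilde Y_i/\sqrt n$ one at a time by independent Gaussian vectors $z_i'$ with the same covariance. The Taylor terms of order up to two cancel in expectation. Since $\beta|z_i|_\infty\le2\beta\rho/\theta\le2$, one has $p_k(y+tz_i)\le e^4p_k(y)$ for $t\in[0,1]$. The sum $y$ of the other summands is independent of $z_i$, so the expected remainder for $z_i$ is at most
\[
C\beta^3\max_k\mE|z_{ik}|^3\le C\beta^3\frac{\rho}{\theta n}.
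\]
The coordinates of $\tilde G$ have standard deviations at most $\min\{1,2\tau/\theta\}$. Thus the expected remainder for $z_i'$ is at most $C\beta^3\mE|z_i'|_\infty^3\le C\beta^3\ell^{3/2}\rho/(\theta n)$. The total is bounded by $C\beta^3\ell^{3/2}\rho/\theta=C\eps$, which proves \eqref{smooth} for $U=S$.

\smallskip\noindent
{\it Step 3:} Let $\Delta$ be the largest absolute difference between the entries of the empirical and the true covariance matrix of the $\tilde Y_i$. The products $\tilde Y_{ik}\tilde Y_{il}$ and their second moments are bounded by $4\tau^2/\theta^2$. Bernstein's inequality for these products and Hoeffding's inequality for the sample means give
\[
\mE\Delta\le C\big(\sqrt\ell\,\rho/\theta+\ell\rho^2/\theta^2\big)\le C\eps^4\ell^{-3}.
\]
Consequently $\Delta\le\eps^3\ell^{-3}=\eps\beta^{-2}$ with probability at least $1-C\eps$. Gaussian interpolation and the second bound in \eqref{deriv} show that, for $U=\hat G$ and conditionally on the $Y_i$, the left-hand side of \eqref{smooth} is at most $C\beta^2\Delta$. Step 1 completes the proof.
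\end{proof}

The next lemma extends this to a class of bounded functions. Its error involves the expected number of observations in their support instead of $n$. For a process $U$ and a set $D$, write $U^D(f)=U(f\one_D)$.

\begin{lemma}\label{lem:layer}
Let (A1) hold and let $F\le\tau$ on a measurable set $D$. Put $\rho=\tau/\sqrt n$, $\ell=\log(e+nP(D))$ and $\delta=K\rho\,\ell^6\eps^{-4}$, where $\eps\in(0,1)$ and $K$ is large enough. Then $\G_n^D\approx_{\delta,K\eps}\G_P^D$, and $\G_{P_n}^D\approx_{\delta,K\eps}\G_P^D$ on an event of probability at least $1-K\eps$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:layer}]
Note that $\|F\one_D\|_{P,2}\le\rho\sqrt{nP(D)}$. By (A1) applied to $P(\cdot\,|D)$, there is a map $\pi$ from $\cF$ onto a subset of size $N$ such that $\log(eN)\le K\ell$ and $\|(f-\pi f)\one_D\|_{P,2}\le\rho$ for all $f$. Lemma \ref{lem:finite} and (R4) give the assertions for the three processes composed with $\pi$.

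It remains to bound the processes on $\mathcal R=\{(f-\pi f)\one_D\colon f\in\cF\}$, which has envelope $2F\one_D$. By \eqref{local},
\[
\mE\|\G_n\|_{\mathcal R}+\mE\|\G_P\|_{\mathcal R}\le K\rho\ell .
\]
Realize $\G_{P_n}r$ as $n^{-1/2}\sum_i\xi_ir(Z_i)-P_nr\cdot n^{-1/2}\sum_i\xi_i$. The first term is the empirical process of the centered functions $(\xi,z)\mapsto\xi r(z)$. Conditioning on the data and using Jensen's inequality gives $\mE\max_i\xi_i^2\one_D(Z_i)\le C\ell$. Hence, by \eqref{local}, the expected supremum of the first term is at most $K\rho\ell^{3/2}$. That of the second term is at most $\rho+n^{-1/2}\mE\|\G_n\|_{\mathcal R}$. Markov's inequality, applied twice, now shows that
\[
\mP^*\big(\|\G_{P_n}\|_{\mathcal R}>K\rho\ell^{3/2}\eps^{-2}\big)\le\eps
\]
with probability at least $1-\eps$. The lemma follows from (R1) and (R2).
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:approx}}

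\begin{proof}[\bf Proof of Theorem \ref{thm:approx}]
After dividing by $b$ it can be assumed that $\|F\|_{P,q}\le1$. The sample space is cut into layers according to the size of $F$. The layers are made independent and are then approximated separately.

Let $J=\lceil q^{-2}\log_2n\rceil$ and $\tau_j=2^{-j}n^{1/q}$, and define
\[
D_0=\{F>\tau_1\},\qquad D_j=\{\tau_{j+1}<F\le\tau_j\}\quad(1\le j<J),\qquad D_J=\{F\le\tau_J\}.
\]
The complement $B$ of $D_J$ satisfies $P(B)\le2^{Jq}/n\le2^qn^{1/q-1}$. Therefore
\begin{equation}\label{PB}
\sqrt n\,P(B)\le Ku_n\qquad\mbox{and}\qquad\sqrt{P(B)}\le Ku_n .
\end{equation}

\smallskip\noindent
{\it Step 1: Decoupling the empirical process.} Let $Z^{(0)},\dots,Z^{(J)}$ be independent with law $P$. Put $V_J=Z^{(J)}$ and, for $j=J-1,\dots,0$,
\[
V_j=\begin{cases}Z^{(j)}&\mbox{if }Z^{(j)}\in D_j\mbox{ or }V_{j+1}\in D_j,\\ V_{j+1}&\mbox{otherwise.}\end{cases}
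\]
Interchanging two independent copies on a symmetric event preserves their joint law. By induction, every $V_j$ has law $P$. With $R_j=D_j\cup\dots\cup D_J$, inspection of the cases gives
\begin{multline*}
\big|(f\one_{R_j})(V_j)-(f\one_{R_{j+1}})(V_{j+1})-(f\one_{D_j})(Z^{(j)})\big|\\
\le F(V_{j+1})\one_{D_j}(Z^{(j)})+F(Z^{(j)})\one_{D_j}(V_{j+1}).
\end{multline*}
The right-hand side has expectation at most $2P(D_j)$. Summation over $j<J$ yields
\[
\mE\sup_{f\in\cF}\Big|f(V_0)-\sum_{j=0}^J(f\one_{D_j})(Z^{(j)})\Big|\le2P(B),
\]
and both terms of the difference have mean $Pf$. Taking $n$ independent copies of this construction, one obtains $\G_n$ and independent processes $U_j$, distributed as $\G_n^{D_j}$, with
\begin{equation}\label{dec1}
\mE\Big\|\G_n-\sum_{j=0}^JU_j\Big\|\le2\sqrt n\,P(B)\le Ku_n .
\end{equation}

\smallskip\noindent
{\it Step 2: Decoupling the Gaussian processes.} Let $Q$ be $P$ or $P_n$ and let $W$ be the isonormal process on $L^2(Q)$, so that $\G_Qf=W(f)-Qf\,W(1)$. With further independent standard normal variables $\zeta_j$, put
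\[
\Gamma_j^Q(f)=W(f\one_{D_j})-Q(f\one_{D_j})\Big\{W(\one_{D_j})+\sqrt{Q(D_j^c)}\,\zeta_j\Big\}.
\]
These processes are independent, and computing covariances shows that $\Gamma_j^Q$ is distributed as $\G_Q^{D_j}$. Moreover,
\[
\G_Qf-\sum_j\Gamma_j^Q(f)=\sum_jQ(f\one_{D_j})\Big\{\sqrt{Q(D_j^c)}\,\zeta_j-W(\one_{D_j^c})\Big\},
\]
where the $j$th bracket has variance $2Q(D_j^c)$. For fixed $Q$, the expected supremum is therefore at most
\[
\sqrt2\big\{Q(F\one_B)+QF\sqrt{Q(B)}\big\}\le3\|F\|_{Q,2}\sqrt{Q(B)} .
\]
By \eqref{PB}, and by the Cauchy--Schwarz inequality if $Q=P_n$,
\begin{equation}\label{dec2}
\mE\Big\|\G_Q-\sum_{j=0}^J\Gamma_j^Q\Big\|\le Ku_n,\qquad Q\in\{P,P_n\}.
\end{equation}

\smallskip\noindent
{\it Step 3: The single layers.} Since $\|F\one_{D_0}\|_{P,2}^2\le\tau_1^{2-q}\le Ku_n^2$, the bound \eqref{global} gives
\begin{equation}\label{top}
\mE\|U_0\|+\mE\|\Gamma_0^P\|+\mE\|\Gamma_0^{P_n}\|\le Ku_n .
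\end{equation}
For $1\le j<J$ one has $nP(D_j)\le2^{(j+1)q}$, and $nP(D_J)\le n\le2^{Jq^2}$. Hence, for every $1\le j\le J$, Lemma \ref{lem:layer} applies to $D_j$ with $\rho=2^{-j}u_n$ and $\ell\le Kj$. Use it with $\eps/j^2$ in place of $\eps$. The horizontal errors then sum to at most
\[
Ku_n\eps^{-4}\sum_{j\ge1}2^{-j}j^{14}\le Ku_n\eps^{-4}.
\]
The vertical errors sum to at most $K\eps$, and so do the probabilities of the exceptional events. With $\delta=Ku_n\eps^{-4}$, property (R3) gives
\[
\sum_{j=1}^JU_j\approx_{\delta,K\eps}\sum_{j=1}^J\Gamma_j^P\qquad\mbox{and}\qquad\sum_{j=1}^J\Gamma_j^{P_n}\approx_{\delta,K\eps}\sum_{j=1}^J\Gamma_j^P ,
\]
the second relation holding on an event of probability at least $1-K\eps$.

Combine this with \eqref{dec1}--\eqref{top} by means of (R1), (R2) and Markov's inequality, which is applied twice to the terms involving $P_n$. After replacing $\eps$ by $\eps/K$, part (a) and the multiplier case of part (b) follow, even with $\eps^{-4}$ in place of $\eps^{-5}$.

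Finally, $\|F\|_{P_n,q}\le\eps^{-1/q}$ with probability at least $1-\eps$. On this event part (a), applied to the distribution $P_n$, compares the empirical bootstrap process with $\G_{P_n}$, with horizontal error $Ku_n\eps^{-4-1/q}$. The multiplier case and (R1) complete the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:anti}]
It can be assumed that $\cE\neq\emptyset$ and $a\le x/4$, as the bound is trivial otherwise. Choose a $1/n$-net $g_1,\dots,g_N$ in $L^2(P)$ from the class $\{f/s(f)\colon f\in\cE\}$, with $\log N\le K\log n$. Let $M'=\max_k(\G_Pg_k)_+\le M$. By \eqref{local} and $a\ge n^{-1/2}$,
\[
\mP(M-M'>a)\le\frac{K\sqrt{\log n}}{na}\le K\sqrt{\frac{\log n}n}.
\]
It remains to bound $\mP(x-2a<M'\le x)$, where $x-2a\ge x/2$. Put $\sigma=x/\sqrt{8\log(Nn)}$. The probability that some $\G_Pg_k$ with standard deviation below $\sigma$ exceeds $x/2$ is at most $1/n$. By \eqref{naz}, the maximum of the remaining variables lies in $(x-2a,x]$ with probability at most $2a(\sqrt{2\log N}+2)/\sigma\le Ka\log n/x$.
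\end{proof}

\subsection{Proofs of the results in Section \ref{sec:test}}

\begin{proof}[\bf Proof of Theorem \ref{thm:size}]
Fix $\eps>0$ such that $p=1-\alpha-2\eps>1/2$, and let $P\in\cP_n$. The constants $L_0$ and $L_1$ below may depend on $\eps$. Neither they nor the meaning of ``large $n$'' depend on $P$. Write $\cE=\cE_n(P)$ and
\[
M=\sup_{f\in\cE}\{\G_Pf/s_P(f)\}_+ ,
\]
and define $M_n$ and $M_n^*$ in the same way from $\G_n$ and $\G_n^*$.

By \eqref{global} and the assumptions, for large $n$ there is an event $\Omega_n$ of probability at least $1-4\eps$ on which the conclusion of Theorem \ref{thm:approx}(b) holds and
\begin{equation}\label{good}
\|\G_n\|\le L_0,\qquad\|\hat s_n-s_P\|\le L_0u_n,\qquad\|F\|_{P_n,2}\le L_0 .
\end{equation}
Since $\kappa_n\to\infty$, the following statements hold on $\Omega_n$ for large $n$. Every $f\in\cE$ belongs to $\hat\cE_n$, and every $f\notin\cE$ satisfies $P_nf<0$. Under the null hypothesis $\sqrt nP_nf\le\G_nf$, and therefore
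\[
T_n\le M_n+2b^2L_0^2u_n,\qquad T_n^*\ge M_n^*-2b^2L_0u_n\|\G_n^*\| .
\]
The conditional expectation of $\|\G_n^*\|$ is at most $KL_0$, by \eqref{global} applied to $P_n$.

Now use Theorem \ref{thm:approx} with the boundary that equals $xs_P$ on $\cE$ and $\infty$ elsewhere. For a suitable $L_1\ge1$ and all real $x$, this gives
\begin{equation}\label{upper}
\mP(\Omega_n\cap\{T_n>x\})\le\mP(M>x-L_1u_n)+\eps
\end{equation}
and, on $\Omega_n$,
\[
\mP^*(T_n^*\le x)\le\mP(M\le x+L_1u_n)+2\eps .
\]
Let $x_p$ be the $p$-quantile of $M$. Taking $x=\hat c_n$ in the last inequality shows that $\hat c_n\ge x_p-L_1u_n$ on $\Omega_n$. Together with \eqref{upper}, this yields
\begin{equation}\label{rej}
\mP(T_n>\hat c_n+\eta_n)\le\mP(M>x_p+\eta_n-2L_1u_n)+5\eps .
\end{equation}

If $\eta_n\ge2L_1u_n$, the right-hand side is at most $\alpha+7\eps$. Along the remaining $n$, condition \eqref{cond} implies that $\sigma_n(P)/(u_n\log n)\to\infty$ uniformly in $P$. Comparing $M$ with a single coordinate gives $x_p\ge\Phi^{-1}(p)\sigma_n(P)/b$. By Theorem \ref{thm:anti},
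\[
\mP(x_p-2L_1u_n<M\le x_p)\to0
\]
uniformly, so that \eqref{rej} is at most $\alpha+7\eps+o(1)$. Letting $\eps\to0$ proves the theorem.

For the critical value $\max\{\hat c_n,\eta_n\}$ of Remark \ref{rem:max}, the same argument gives \eqref{rej} with $x=\max\{x_p,\eta_n\}$ in place of $x_p+\eta_n$. Theorem \ref{thm:anti} is then applied at this $x$. The other critical value in the remark is at least as large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:power}]
The Gaussian bound in \eqref{local} gives $\mE\|\G_P\|_{\bar\cE_n}\le Kr_n$. Apply Theorem \ref{thm:approx} to $\cF\cup(-\cF)$ with boundaries that are constant on $\pm\bar\cE_n$ and infinite elsewhere. It follows that $\|\G_n\|_{\bar\cE_n}=O_\mP(r_n)$, and that every fixed conditional quantile of $\|\G_n^*\|_{\bar\cE_n}$ is $O_\mP(r_n)$.

Under \eqref{good} and for large $n$ one has $\hat\cE_n\subset\bar\cE_n$, so that $P_nf<0$ outside $\bar\cE_n$. The functions outside $\hat\cE_n$ contribute to $T_n^*$ only if $\|\G_n^*\|>B_n/(2b)$, and the conditional probability of this event tends to zero. Hence
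\[
\hat c_n=O_\mP(r_n)\qquad\mbox{and}\qquad T_n=d_n(1+o_\mP(1))+O_\mP(r_n).
\]
Both assertions follow.
\end{proof}

\subsection{Proofs of the results in Sections \ref{sec:cmi} and \ref{sec:sd}}

\begin{proof}[\bf Proof of Theorem \ref{thm:cmi}(a)]
The quantities $T_n$ and $\hat\cE_n$ do not change when $Y$ is multiplied by a positive constant, and neither does $\G_n^*/\hat s_n$. It can thus be assumed that $\Var\,Y=1$. Then Assumption \ref{as:class} holds with $F=|Y|$. Put $s_P^2(f)=\Var_Pf+\omega$, which lies in $[\omega,b^2+\omega]$, and let $\tau=n^{1/q}$. Apply \eqref{global} to the functions $f^2\one\{F\le\tau\}$ and bound the rest by its envelope, to obtain
\[
\mE\sup_{f\in\cF\cup\{Y\}}|P_nf^2-Pf^2|\le Kn^{-1/2}\tau b+2b^q\tau^{2-q}\le Ku_n .
\]
The first moments are estimated uniformly at the rate $n^{-1/2}$. Therefore Assumption \ref{as:scale} holds after enlarging $b$, and Theorem \ref{thm:size} gives the assertion.
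\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:four}(a)]
Let again $\Var\,Y=1$ and put $\delta=\min\{1,\frac12\kappa_n\sqrt{\omega/n}\}$. Every $f$ with $|Pf|\le\delta$ belongs to $\cE_n(P)$. Take the partition from the definition of $\cP_q(D)$ with $m=\lceil K_0/\delta\rceil$, where $K_0\ge2$ is chosen below. Call a cell $C$ heavy if $\mE[|Y|\one_C(X)]>\delta$.

There are at most $b/\delta$ heavy cells, so their union has probability at most $b/K_0$. By H\"older's inequality it contributes at most $b^2(b/K_0)^{1-2/q}$ to $\mE Y^2$. This is at most $1/2$ for a suitable $K_0=K_0(b,q)$. Since $\mE Y^2\ge1$, some cell $C$ that is not heavy satisfies $\mE[Y^2\one_C(X)]\ge1/(2Dm)$. The function $f=Y\one_C(X)$ lies in $\cE_n(P)$, and the Cauchy--Schwarz inequality gives
\[
\Var_Pf\ge\big(1-P(X\in C)\big)Pf^2\ge\frac1{4Dm}.
\]
Consequently $\sigma_n(P)\ge c\,\kappa_n^{1/2}n^{-1/4}$ for large $n$, with $c>0$ independent of $P$. In both cases of the theorem this implies \eqref{cond}.
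\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm:cmi}(b) and \ref{thm:four}(b)]
Let $p_0\in(0,1/2]$ be the Lebesgue measure of $C_0$. Two designs are considered, both with $P(X\in C_0)=p_0$. In the first, $X$ takes one value in $C_0$ and one value outside. In the second, $X$ is uniform and $q<4$.

Fix $\lambda>0$ and let $\tau=(n/\lambda)^{1/q}$. Given $X\notin C_0$, let $Y=-2$ with probability $1/\{2(1-p_0)\}$ and $Y=0$ otherwise. Given $X\in C_0$, let $Y=-\tau$ with probability $\lambda/(np_0)$ and $Y=a$ otherwise, where $a>0$ makes the conditional mean zero. Then
\[
\sqrt n\,ap_0/u_n\to\lambda^{1-1/q},\qquad\Var\,Y\to1,\qquad\mE|Y|^q\to2^{q-1}+1<2^q .
\]
In particular, $P\in\cP_q$ for large $n$.

The event $\Omega_n$ that no $Y_i$ equals $-\tau$ has probability tending to $e^{-\lambda}$. The following estimates hold on $\Omega_n$, apart from events whose probability tends to zero. For $f_0=Y\one_{C_0}(X)$ one has $P_nf_0=aP_n(X\in C_0)$ and $\hat s_n^2(f_0)\to\omega$. Thus
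\begin{equation}\label{Tlow}
T_n\ge\big(\omega^{-1/2}\lambda^{1-1/q}+o_\mP(1)\big)u_n .
\end{equation}

Next let $f=Y\one_C(X)\in\hat\cE_n$ and put $\nu=P_n(Y=-2,\,X\in C)$. Then
\[
-K\kappa_n/\sqrt n\le P_nf\le a-2\nu\qquad\mbox{and}\qquad P_nf^2\le a^2+4\nu .
\]
As $a=o(n^{-1/2})$, it follows that $\nu\le K\kappa_n/\sqrt n$. In the first design $\nu$ is either zero or close to $1/2$, so it is zero. Hence $P_nf^2\le\sigma^2$ on $\hat\cE_n$, with $\sigma=a$ in the first design and $\sigma=K\kappa_n^{1/2}n^{-1/4}$ in the second.

All observations satisfy $|Y_i|\le2$. By \eqref{local} applied to $P_n$, the conditional expectation of $\|\G_n^*\|_{\hat\cE_n}$ is at most
\[
K\big(\sigma\sqrt{\log n}+n^{-1/2}\log n\big),
\]
which is $o(u_n)$ in both designs. As in the proof of Theorem \ref{thm:power}, the functions outside $\hat\cE_n$ contribute to $T_n^*$ with vanishing conditional probability. Therefore $\hat c_n=o_\mP(u_n)$ on $\Omega_n$.

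Pass to a subsequence along which $\eta_n/u_n\to L$. If $\lambda^{1-1/q}>L\sqrt\omega$, then \eqref{Tlow} shows that the rejection probability is at least $e^{-\lambda}-o(1)$. Letting $\lambda$ decrease to $(L\sqrt\omega)^{q/(q-1)}$ proves Theorem \ref{thm:cmi}(b) with the first design, and Theorem \ref{thm:four}(b) with the second design and $L=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sd}]
Let $P\in\cP_n$ and put $w(t)=Pf_t^2=P(f_t\neq0)$ for real $t$. The function $w$ is continuous because the marginals are, and it tends to zero as $t\to-\infty$. Hence there is a rational $t$ with
\[
\tfrac12n^{\gamma-1}\le w(t)\le n^{\gamma-1}.
\]
Since $|Pf_t|\le w(t)$ and $\gamma<1/2$, the function $f_t$ belongs to $\cE_n(P)$ for large $n$. Moreover, $\Var_Pf_t\ge w(t)-w(t)^2\ge n^{\gamma-1}/4$. Thus $\sigma_n(P)\ge n^{\gamma/2-1/2}/2$, and \eqref{cond} holds for any $q>2/\gamma$. The first assertion follows from Theorem \ref{thm:size}. If $X$ and $Y$ are independent, then $w(t)=1/2$ at a median $t$ of $X$, which gives the second.
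\end{proof}

\end{document}
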